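\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}{Remark}[section]
\newtheorem{assumption}{Hypothesis}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Nm}{\underline{N}}
\newcommand{\NM}{\overline{N}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title[Sharp unconditional uniqueness for periodic fKdV]{Sharp unconditional uniqueness for periodic fractional KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fractional KdV equation; unconditional uniqueness; weak solutions; convex integration}
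\subjclass[2010]{35Q53; 35A02}

\begin{document}

\begin{abstract}
We prove that the periodic fractional KdV equation
$$
\pa_t u-D_x^\al\pa_x u=\pa_x(u^2)
$$
is unconditionally globally well-posed in $L^2(\T)$ for every $\al>\frac54$, and we determine how far below $L^2$ uniqueness persists. A distributional solution is determined by its initial value as soon as it is bounded in $H^s(\T)$ for some $s>\frac54-\al$. For $\al>\frac52$ no assumption is needed: every distributional solution is continuous in $L^2$, conserves the $L^2$-norm and is unique. A convex integration scheme shows that the three thresholds $\frac54$, $\frac54-\al$ and $\frac52$ are optimal. The results hold for a general class of dispersion relations.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the uniqueness of real-valued distributional solutions to the periodic fractional KdV type equations
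\begin{equation}\label{eq}
\pa_t u-ip(D)u=\pa_x(u^2),\qquad (t,x)\in\R\times\T ,
\end{equation}
where $\T=\R/2\pi\Z$, $D=-i\pa_x$, and the symbol $p$ has order $\al+1$, with $\al\ge1$, in the following sense.

\begin{assumption}\label{Hy}
The function $p\in C^\infty(\R)$ is real and odd, $|p^{(j)}(\xi)|\lesssim_j\langle\xi\rangle^{\al+1-j}$ for all $j\ge0$, and $p'(\xi)\sim\xi^\al$, $p''(\xi)\sim\xi^{\al-1}$ for all sufficiently large $\xi$.
\end{assumption}

Only the values of $p$ on $\Z$ matter, so that $p(\xi)=\xi|\xi|^\al$ is allowed. This gives the Benjamin-Ono equation for $\al=1$ and the KdV equation for $\al=2$. The Kawahara equation corresponds to $p(\xi)=\xi^5+c\xi^3$ and $\al=4$.

A \emph{weak solution} on an open interval $I$ is a real function $u\in L^2_{loc}(I\times\T)$ that satisfies \eqref{eq} in the sense of distributions. This is the largest class in which $u^2$ is a locally integrable function. The Fourier coefficients of a weak solution are locally absolutely continuous, so $u(t)$ is a well-defined distribution for every $t\in I$.

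Following Kato \cite{K95}, one calls uniqueness unconditional in $H^s$ when it holds among all solutions in $L^\infty_{loc}H^s$. For KdV this was proved with $s=0$ by Zhou \cite{Z97} on $\R$ and by Babin, Ilyin and Titi \cite{BIT11} on $\T$. Molinet and Vento \cite{MV15} obtained it for $1<\al\le2$ and $s\ge1-\frac\al2$ in both geometries. Recently Molinet and Zhu \cite{MZ26} reached $L^2(\R)$ for $\frac{55}{38}<\al\le2$. They raised the periodic problem, for which they expected their method to give a smaller range of $\al$. On $\T$ and for $\al<2$, global well-posedness in $L^2$ is known, without unconditional uniqueness, for the Benjamin-Ono equation \cite{M08} and for $\al>\frac32$ \cite{S20}.

The index $s=0$ is often regarded as the limit of this theory, because the square of an element of $H^s$ is not defined for $s<0$. However, a weak solution needs to lie in $L^2(\T)$ only at almost every time. The question therefore remains meaningful for all $s<0$, and even with no Sobolev bound at all. For KdV on the line, uniqueness of distributional solutions at negative regularity is mentioned as an open problem in \cite{KMV20}. The results of \cite{KKL23} and \cite{O26} rely on complete integrability, and they either assume an $L^\infty L^2$ bound or use a different notion of solution. In the other direction, the non-uniqueness theorems of Christ \cite{C05} and of Gismondi, Ma, Pathak and Radu \cite{GMPR26} concern generalized solutions, whose square is defined by a summation procedure.

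Our first result answers the periodic question of \cite{MZ26}, in a larger range than the one obtained there on the line.

\begin{theo}\label{th1}
Assume Hypothesis \ref{Hy} with $\al>\frac54$. For every $u_0\in L^2(\T)$ there is exactly one weak solution $u\in L^\infty_{loc}(\R;L^2(\T))$ with $u(0)=u_0$. It belongs to $C(\R;L^2(\T))$ and conserves the $L^2$-norm. Two such solutions with the same mean value and with $L^2$-norms at most $R$ satisfy
$$
\|u(t)-v(t)\|_{L^2}\le 2e^{C(R)|t|}\|u(0)-v(0)\|_{L^2}.
$$
\end{theo}

The main result says that, in much larger classes, there are no other weak solutions.

\begin{theo}\label{th2}
Assume Hypothesis \ref{Hy} and let $u$ be a weak solution on an open interval $I$. Suppose that
\begin{enumerate}
\item[(i)] either $\al>\frac54$ and $u\in L^\infty_{loc}(I;H^s(\T))$ for some $s>\frac54-\al$,
\item[(ii)] or $\al>\frac52$.
\end{enumerate}
Then $u$ is the restriction to $I$ of one of the solutions of Theorem \ref{th1}.
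\end{theo}

In particular, if such a solution on $(0,T)$ tends to $u_0$ in $\mathcal D'(\T)$ as $t\to0$, then $u_0\in L^2(\T)$ and $u$ is the solution emanating from $u_0$. For the Kawahara equation this describes all distributional solutions. None of the thresholds can be lowered.

\begin{theo}\label{th3}
Assume Hypothesis \ref{Hy} with $1\le\al<\frac52$. Let $v\in C^\infty([0,T]\times\T)$ have constant mean value and solve \eqref{eq} for $t$ near $0$ and near $T$. For every $\ep>0$ there is a weak solution $u\in L^2((0,T)\times\T)$ such that $u(0)=v(0)$, $u(T)=v(T)$, $\sup_t\|u(t)-v(t)\|_{H^{-2}}\le\ep$, and
\begin{enumerate}
\item[(a)] $u\in C([0,T];L^2(\T))$ if $\al<\frac54$,
\item[(b)] $u\in C([0,T];H^s(\T))$ for all $s<\frac54-\al$ if $\al\ge\frac54$.
\end{enumerate}
In particular, these classes contain nonzero weak solutions with zero initial value.
\end{theo}

\begin{rema}
The borderline cases $s=\frac54-\al$ (including $\al=\frac54$, $s=0$) and $\al=\frac52$ are not decided here.
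\end{rema}

We now describe the method, beginning with the heuristic origin of the exponents. A wave packet of frequency $N$, width $N^{-1/2}$ and $L^2$-norm $A$ crosses the circle in time $N^{-\al}$ without spreading. On the way it contributes $A^2N^{-\al}$ to $\|u^2\|_{L^1_{t,x}}$. It can be created and then removed by a force $\pa_xF$ with $\|F\|_{L^1_{t,x}}\sim AN^{-5/4}$. When $A\gg N^{\al-5/4}$ the packet thus produces more forcing than it consumes. Its contribution, which is then larger than $N^{\al-5/2}$, can be small only if $\al<\frac52$. Theorem \ref{th3} is proved by using trains of such packets in a convex integration scheme \cite{DS09}. Intermittent building blocks and correctors obtained by integration in time go back to \cite{BV19,CL22}. The additional difficulty here is that the stress is a scalar which has to stay nonnegative.

For the positive results, the starting point is that a force in $L^1_{t,x}$ gives a quarter of a derivative in the modulation variable (Proposition \ref{smooth}). The proof pairs the force with itself against the kernel $|t-t'|^{1/2}$, which cancels the singularity of the dispersive estimate. It is related in spirit to the double Duhamel argument of \cite{CKSTT08}. This first gain is improved by means of the resonance relation and then inserted in the energy method of \cite{MV15}, on which \cite{MZ26} is also based. The difference of two solutions is estimated directly in $L^2$. For $\al\le2$ this requires a modified energy, which is a Taylor polynomial of a gauge factor of the kind used in \cite{T04,HIKK10}.

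\medskip
\noindent{\bf Plan of the paper:} Section \ref{S2} contains the notation and the linear estimates. In Section \ref{S3} we prove modulation and Strichartz estimates for solutions that are only square integrable. In Section \ref{S4} we show that the solutions of Theorem \ref{th2} are continuous in $L^2$. Section \ref{S5} deals with the difference of two solutions. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{S6}, and Theorem \ref{th3} in Section \ref{S7}.

\section{Notation and basic estimates}\label{S2}

\subsection{Notation}
We write $A\ll B$ if $A\le cB$ for a sufficiently small constant $c$, and $N^{a+}$ for a bound $C_\ep N^{a+\ep}$ valid for every $\ep>0$. We set $L^qL^r=L^q_tL^r_x$, $\cL=\pa_t-ip(D)$ and $S(t)=e^{itp(D)}$.

The mean value $m$ of a weak solution is constant, and $u(t,x-2mt)-m$ is again a weak solution. In Sections \ref{S3}--\ref{S5} we therefore assume that all solutions have mean zero.

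Fix an even function $\eta\in C_c^\infty(\R)$, nonincreasing on $\R_+$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For dyadic $N\ge1$, let $P_N$ be the multiplier with symbol $\varphi_N(\xi)=\eta(\xi/N)-\eta(2\xi/N)$, and let $f_N=P_Nf$. Thus $f=\sum_Nf_N$ when $f$ has mean zero. Bernstein's inequality gives
\begin{equation}\label{bern}
\|P_N(f_{N_1}g_{N_2})\|_{L^2}\lesssim\min(N,N_1,N_2)^{1/2}\|f_{N_1}\|_{L^2}\|g_{N_2}\|_{L^2}.
\end{equation}
For real $L>0$, let $Q_{<L}$ be the space-time multiplier with symbol $\eta((\tau-p(\xi))/L)$, and set $Q_{\ge L}=1-Q_{<L}$ and $Q_L=Q_{<2L}-Q_{<L}$. Then $Q_{\ge L}=\sum_{j\ge0}Q_{2^jL}$.

\subsection{Multilinear forms}
We use forms
$$
\Lambda(f_1,\dots,f_n)=2\pi\sum_{\xi_1+\dots+\xi_n=0}a(\xi)\hat f_1(\xi_1)\cdots\hat f_n(\xi_n),
$$
restricted to a dyadic block $|\xi_j|\sim N_j$. We say that $\Lambda$ has \emph{size} $A$ on the block if $a(\xi)=\int e^{iy\cdot\xi}d\mu(y)$ there, for a measure $\mu$ of total variation $\lesssim A$. Then $\Lambda$ is a superposition of integrals of products of translates of the $f_j$, and H\"older's inequality applies to it with constant $A$. Sizes multiply when symbols are multiplied. By Fourier inversion, $\Lambda$ has size $A$ if, after one of the variables has been eliminated, $|\pa^\beta a|\lesssim_\beta A\prod N_j^{-\beta_j}$ on a slightly enlarged block.

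\subsection{Preliminary lemmas}

\begin{lemm}\label{mod}
The operators $Q_{<L}$, $Q_{\ge L}$ and $Q_L$ are bounded on $L^qL^2$, $1\le q\le\infty$, uniformly in $L$. One has $\|Q_LG\|_{L^\infty L^2}\lesssim L\|Q_LG\|_{L^1L^2}$. For $Q\in\{Q_L,Q_{\ge L}\}$,
$$
\|\cL^{-1}QG\|_{L^qL^2}\lesssim L^{-1}\|QG\|_{L^qL^2},\qquad
\|\cL^{-1}QG\|_{L^\infty L^2}\lesssim\|G\|_{L^1L^2}.
$$
Dirac masses in time may be treated as elements of $L^1_t$.
\end{lemm}
\begin{proof}
After conjugation by $S(t)$ these operators are convolutions in time. The kernel of $Q_{<L}$ is $L\check\eta(Lt)$. That of $\cL^{-1}Q_{\ge L}$ is $k(Lt)$, where $k(t)=1_{t>0}-\int_{-\infty}^t\check\eta$ is bounded and integrable. Finally $Q=Q_{\ge L/2}Q$ and $Q_L=Q_{<4L}Q_L$.
\end{proof}

\begin{lemm}[see \cite{MV15}]\label{res}
There is $N_0$ such that, for nonzero integers with $\xi_1+\xi_2+\xi_3=0$ and $\max|\xi_j|\ge N_0$,
$$
|p(\xi_1)+p(\xi_2)+p(\xi_3)|\sim\min|\xi_j|\,\max|\xi_j|^\al .
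$$
\end{lemm}
\begin{proof}
We may assume $0<\xi_1\le\xi_2$. The left-hand side is then the modulus of $\int_0^{\xi_1}\int_t^{t+\xi_2}p''(\zeta)\,d\zeta\,dt$, and the inner integral is $\sim\xi_2^\al$ for large $\xi_2$.
\end{proof}

The following consequence of a lower bound on the resonance function will be used repeatedly. If $|\sum p(\xi_j)|\gg L$ on the support of a form $\Lambda$, then
\begin{equation}\label{nonres}
\int_\R\Lambda(Q_{<L}f_1,\dots,Q_{<L}f_n)\,dt=0 .
\end{equation}
Hence $\int\Lambda(f_1,\dots,f_n)dt$ is a sum of $n$ terms, in each of which one factor carries $Q_{\ge L}$ and the others carry $Q_{<L}$ or nothing. We say that the \emph{high modulation falls} on the former factor. The same holds in the presence of a bounded weight in $t$ with Fourier support in $[-2L,2L]$.

\subsection{Dispersive and Strichartz estimates}

\begin{lemm}\label{disp}
For $0<|t|\lesssim N^{-\al}$ one has $\|S(t)\pa_x^2P_N^2\|_{L^1\to L^\infty}\lesssim N^{\frac{5-\al}2}|t|^{-1/2}$.
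\end{lemm}
\begin{proof}
We may assume that $N$ is large. On $|\xi|\sim N$ the second derivative of $x\xi+tp(\xi)$ has modulus $\sim\mu=N^{\al-1}|t|$. Van der Corput's test \cite[Theorem 2.2]{GK91} bounds the corresponding exponential sum over any subinterval by $N\mu^{1/2}+\mu^{-1/2}$. This is $\lesssim\mu^{-1/2}$ because $N\mu\lesssim1$. Summation by parts gives the bound $N^2\mu^{-1/2}$ for the kernel.
\end{proof}

The next lemma is a localized form of Bourgain's $L^4$ estimate \cite{B93}.

\begin{lemm}\label{L4lin}
Let $L\ge1$, and let the space-time Fourier transform of $g$ be supported in $|\xi|\sim N$, $|\tau-p(\xi)|\lesssim L$. Then
$$
\|g\|_{L^4L^4}^4\lesssim n\,\|g\|_{L^\infty L^2}^2\|g\|_{L^2L^2}^2,\qquad
n=\min\big\{N,\,1+(L/N^{\al-1})^{1/2}\big\}.
$$
\end{lemm}
\begin{proof}
We may assume that $g$ has positive frequencies. By convexity, for given $(\tau,\xi)$ there are $O(n)$ integers $\xi_1\sim N$ with $\xi-\xi_1\sim N$ and $p(\xi_1)+p(\xi-\xi_1)=\tau+O(L)$. The Plancherel identity and the Cauchy-Schwarz inequality give $\|g\|^4_{L^4L^4}\lesssim nL\|g\|^4_{L^2L^2}$. We apply this to $g_j=\chi(Lt-j)g$, $j\in\Z$, where $\chi$ is a Schwartz function with compact Fourier support and $|\chi|\ge1$ on $[0,1]$. It remains to sum over $j$, using $L\|g_j\|_{L^2L^2}^2\lesssim\|g\|_{L^\infty L^2}^2$ and $\sum_j\|g_j\|^2_{L^2L^2}\lesssim\|g\|^2_{L^2L^2}$.
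\end{proof}

\section{Refined modulation and Strichartz estimates}\label{S3}

From now until the end of Section \ref{S6} we assume $\al>\frac54$. In order to treat solutions and differences together, we work with systems. Let $I=[t_0,t_1]$ have length at most $1$, let $\cN$ be a bilinear map with constant coefficients, and let $U\in L^2(I\times\T)$ be a vector-valued solution, with mean zero, of
$$
\cL U=\pa_xF,\qquad F=\cN(U,U).
$$
We extend $U$ by zero outside $I$. Let $\cM f$ be the uncentered Hardy-Littlewood maximal function of $t\mapsto\|f(t)\|_{L^2}$. We say that $U$ satisfies $(A_\si)$ if
\begin{equation}\label{A}
\|U\|_{L^2L^2}+\cM U(t_0)+\cM U(t_1)+\sup_NN^{-\si}\|U_N\|_{L^\infty L^2}\le C_0,
\end{equation}
where it is always understood that
$$
0\le\si\le\tfrac32,\qquad \min(\si,\tfrac54)<\al-\tfrac54 .
$$
We assume $(A_\si)$ throughout this section. Constants depend on $p,\cN,\si$ and $C_0$, but not on $I$. On $\R\times\T$ we have
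\begin{equation}\label{ext}
\cL U_N=\pa_xP_NF+\Delta_N,\qquad \Delta_N=U_N(t_0)\delta_{t_0}-U_N(t_1)\delta_{t_1}.
\end{equation}
Since $U_N$ is continuous on $I$, we have $\|U_N(t)\|_{L^2}\le\cM U_N(t)$ there. In particular $\Delta_N$ has mass $O(1)$. As $\|F\|_{L^1L^1}\lesssim1$, Lemma \ref{mod} gives the crude bound
\begin{equation}\label{crude}
\|Q_{\ge L}U_N\|_{L^1L^2}\lesssim N^{3/2}L^{-1}.
\end{equation}

\subsection{A smoothing estimate for integrable forces}

\begin{prop}\label{smooth}
Let $\nu_N^2=\|U_N\|_{L^2L^2}^2+N^{\frac54-\al+\min(\si,\frac54)}$. Then $\sum_N\nu_N^2\lesssim1$ and
$$
\|Q_{\ge L}U_N\|_{L^2L^2}\lesssim(N^\al/L)^{1/4}\nu_N .
$$
\end{prop}
\begin{proof}
Let $f(t)=S(-t)U_N(t)$. It suffices to prove that $\|f\|^2_{\dot H^{1/4}}\lesssim N^{\al/2}\nu_N^2$, where the norm is that of $\dot H^{1/4}(\R;L^2)$.

Let $J=[a,b]\subset I$ with $|J|\lesssim N^{-\al}$, and let $g=1_Jf$. The measure
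$$
dg=1_Jf'dt+f(a)\delta_a-f(b)\delta_b
$$
has integral zero. From $|t|^{1/2}=c\int(1-\cos\tau t)|\tau|^{-3/2}d\tau$ we therefore get
$$
\|g\|_{\dot H^{1/4}}^2=-c'\iint|t-t'|^{1/2}\langle dg(t),dg(t')\rangle .
$$
On $J$ we have $f'(t)=S(-t)\pa_xP_NF(t)$. By Lemma \ref{disp},
$$
|t-t'|^{1/2}|\langle f'(t),f'(t')\rangle|\lesssim N^{\frac{5-\al}2}\|F(t)\|_{L^1}\|F(t')\|_{L^1}.
$$
In the terms that contain one Dirac mass we integrate by parts:
$$
\int_J|t-a|^{1/2}\langle f(a),f'(t)\rangle dt
=|J|^{1/2}\langle f(a),f(b)\rangle-\frac12\int_J\frac{\langle f(a),f(t)\rangle}{|t-a|^{1/2}}dt .
$$
The last integral is $O(|J|^{1/2}\cM f(a)^2)$. The endpoint $b$ is similar, and the terms with two Dirac masses are immediate. Thus
\begin{equation}\label{oneJ}
\|1_Jf\|^2_{\dot H^{1/4}}\lesssim N^{\frac{5-\al}2}\|F\|_{L^1(J\times\T)}^2+N^{-\al/2}\big(\cM f(a)^2+\cM f(b)^2\big).
\end{equation}

For any partition of $I$ into intervals $J$ we have $\|f\|^2_{\dot H^{1/4}}\le2\sum_J\|1_Jf\|^2_{\dot H^{1/4}}$. This follows by writing the squared norm as a multiple of $\iint\|f(t)-f(t')\|_{L^2}^2|t-t'|^{-3/2}dt\,dt'$.

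If $|I|\le N^{-\al}$ we start from the trivial partition. Otherwise we cut $I$ into pieces of length $\sim N^{-\al}$, and pick in each piece a point where $(\cM f)^2$ does not exceed its average. Together with $t_0$ and $t_1$, these points define a partition of mesh $O(N^{-\al})$. By the maximal theorem and \eqref{A}, the sum of $(\cM f)^2$ over its points is $O(1+N^\al\|U_N\|^2_{L^2L^2})$. Summing \eqref{oneJ} gives the result when $\si\ge\frac54$.

When $\si<\frac54$, we add $n=\lceil N^{5/4-\si}\rceil$ points so that $\|F\|_{L^1(J\times\T)}\lesssim1/n$ for each $J$. At the new points we use $\cM f\lesssim N^\si$. Then
$$
\|f\|^2_{\dot H^{1/4}}\lesssim N^{\al/2}\|U_N\|^2_{L^2L^2}+n^{-1}N^{\frac{5-\al}2}+nN^{2\si-\frac\al2}\lesssim N^{\al/2}\nu_N^2 .\qedhere
$$
\end{proof}

\subsection{High modulations in $L^1L^2$}
We decompose
$$
P_NF=\sum_{N_1,N_2}P_N\cN(U_{N_1},U_{N_2}).
$$
Let $\Nm$ and $\NM$ be the minimum and the maximum of a triple $(N,N_1,N_2)$, and let $\Omega=\Nm\,\NM^\al$. Only triples whose two largest entries are comparable contribute. Given $L\ge1$, we call a triple \emph{resonant} if $\Omega\le C_1L$, where $C_1$ is a large constant, and \emph{nonresonant} otherwise. Accordingly we write $P_NF=F^{r}_{N,L}+F^{n}_{N,L}$. By \eqref{ext} and Lemma \ref{mod},
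\begin{equation}\label{basic}
\|Q_LU_N\|_{L^1L^2}\lesssim\frac1L+\frac NL\big(\|F^r_{N,L}\|_{L^1L^2}+\|Q_LF^n_{N,L}\|_{L^1L^2}\big).
\end{equation}
If $c$ is small and $C_1$ is large, Lemma \ref{res} shows that for every nonresonant triple
\begin{multline}\label{split}
Q_LP_N\cN(U_{N_1},U_{N_2})\\
=Q_LP_N\big[\cN(Q_{\ge c\Omega}U_{N_1},U_{N_2})+\cN(Q_{<c\Omega}U_{N_1},Q_{\ge c\Omega}U_{N_2})\big].
\end{multline}

\begin{lemm}\label{L1mod}
For $L\ge1$ and $Q\in\{Q_L,Q_{\ge L}\}$,
\begin{equation}\label{m1}
\|QU_N\|_{L^1L^2}\lesssim\frac NL\big((L/N^\al)^{1/2}+N^{1/4}\big).
\end{equation}
Assume moreover that $\si<\al-\frac54$. If $K\lesssim M$, $L\sim KM^\al$, and $N\sim K$ or $N\sim M$, then
\begin{equation}\label{m2}
\|Q_{\ge L}U_N\|_{L^1L^2}\lesssim M^{1-\al}K^{-1/2}.
\end{equation}
Under the same assumption on $\si$, for any $L\ge1$ every nonresonant triple satisfies
\begin{equation}\label{m3}
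\|Q_LP_N\cN(U_{N_1},U_{N_2})\|_{L^1L^2}\lesssim\NM^{1-\al+\si}.
\end{equation}
\end{lemm}
\begin{proof}
Resonant triples with $\NM\sim N$ satisfy $\Nm\lesssim L/N^\al$. Those with $\NM\gg N$ exist only when $N\lesssim L/N^\al$. Hence \eqref{bern} and the Cauchy-Schwarz inequality give
$$
\|F^r_{N,L}\|_{L^1L^2}\lesssim(L/N^\al)^{1/2}.
$$
By \eqref{bern} and Proposition \ref{smooth}, the $L^1L^2$-norm of \eqref{split} is $O(\Nm^{1/2}\Nm^{-1/4}\nu_{N_1}\nu_{N_2})$. The sum over all triples is $O(N^{1/4})$. So \eqref{basic} gives \eqref{m1} for $Q_L$, and then for $Q_{\ge L}$ by summation.

Let now $\si<\al-\frac54$. For $N\sim K$, \eqref{m2} follows from \eqref{crude}. For $N\sim M$, \eqref{m1} gives \eqref{m2} with a loss of a factor $M^{1/4}$. We use this in \eqref{split}, placing the other factor in $L^\infty L^2$. Each nonresonant triple then contributes $O(\NM^{5/4-\al+\si})$, so that $\|Q_LF^n_{N,L}\|_{L^1L^2}\lesssim1$. Therefore \eqref{m1} holds with $1$ in place of $N^{1/4}$, which proves \eqref{m2}. Inserting \eqref{m2} in \eqref{split} gives \eqref{m3}.
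\end{proof}

\subsection{A refined $L^4$ estimate}
The two lemmas of this subsection are needed only for $\al\le2$. We assume
\begin{equation}\label{low}
\al\le2,\qquad\si<\al-\tfrac54,\qquad\text{and set}\quad\rho=\tfrac\si2+\tfrac1{16}.
\end{equation}
Note that $\si<\frac34$ and $\rho<\frac12$.

\begin{lemm}\label{L4}
One has $\|U_N\|_{L^4L^4}+\sup_L\|Q_{<L}U_N\|_{L^4L^4}\lesssim N^\rho$.
\end{lemm}
\begin{proof}
For $L\gtrsim N^\al$, the previous proof gives $\|Q_LU_N\|_{L^1L^2}\lesssim N^{1-\al/2}L^{-1/2}$. For $1\le L\ll N^\al$ there are no resonant triples, and \eqref{basic} and \eqref{m3} give $\|Q_LU_N\|_{L^1L^2}\lesssim N^{2-\al+\si+}L^{-1}$. Using $\min(1,x)\le x^{1/2}$ in the second case, we obtain for all $L\ge1$
$$
\|Q_LU_N\|^2_{L^2L^2}\lesssim\min\big(1,N^\si\|Q_LU_N\|_{L^1L^2}\big)\lesssim\min\big(1,N^{1-\frac\al2+\si+}L^{-1/2}\big).
$$
Lemma \ref{L4lin} now yields
$$
\|Q_LU_N\|^4_{L^4L^4}\lesssim N^{2\si}\big(1+N^{\frac32-\al+\si+}\big)\min\big(1,N^{\al+1}/L\big)^{1/2},
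$$
and also $\|Q_{<1}U_N\|^4_{L^4L^4}\lesssim N^{2\si}$. Since $\frac32-\al+\si<\frac14$, summation over dyadic $L$ gives the bound for $U_N$. The argument uses only $L^qL^2$-norms, so it applies equally to $Q_{<L}U_N$.
\end{proof}

\begin{lemm}\label{XY}
Let $K\lesssim M$, $1\le L\sim KM^\al$, and $N\sim K$ or $N\sim M$. Then $Q_{\ge L}U_N=X+Y$, where $X$ and $Y$ have frequencies $\sim N$ and
$$
\|X\|_{L^2L^2}\lesssim\frac NL\Big(\frac{KM^2}N\Big)^{\rho},\qquad
\|Y\|_{L^1L^2}\lesssim\frac1L\big(1+NM^{1-\al+\si+}\big).
$$
\end{lemm}
\begin{proof}
With $L_j=2^jL$, we set
$$
X=\sum_{j\ge0}\cL^{-1}Q_{L_j}\pa_xF^r_{N,L_j},\qquad
Y=\cL^{-1}Q_{\ge L}\Delta_N+\sum_{j\ge0}\cL^{-1}Q_{L_j}\pa_xF^n_{N,L_j}.
$$
Every triple that occurs in $Y$ has $\NM\gtrsim M$, so the bound on $Y$ follows from \eqref{m3}.

We claim that triples which are resonant for $L_j$ satisfy $N_1N_2\lesssim4^jKM^2/N$. If $N\sim K$, then $\NM\lesssim2^jM$. If $N\sim M\sim\NM$, then $N_1N_2\sim\Nm M$ and $\Nm\lesssim2^jK$. If $N\sim M\ll\NM$, then $\NM/M\le(\NM/M)^\al\lesssim2^jK/M$, so $\NM\lesssim2^jK$. This proves the claim. By Lemma \ref{L4}, $\|F^r_{N,L_j}\|_{L^2L^2}\lesssim(4^jKM^2/N)^\rho$, and the sum over $j$ converges because $\rho<\frac12$.
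\end{proof}

\section{A priori estimates on weak solutions}\label{S4}

For $\al>\frac52$ the equation itself will provide $(A_{3/2})$. We first improve this exponent enough to make \eqref{m2} available.

\begin{lemm}\label{reduce}
If $\al>\frac52$ and $U$ satisfies $(A_{3/2})$, then it satisfies $(A_\si)$ for all $\si\in(\frac54,\frac32]$.
\end{lemm}
\begin{proof}
Assume $(A_\si)$ with $\frac54<\si\le\frac32$. By \eqref{m1} and Lemma \ref{mod}, for $1\le L\lesssim N^{\al+1}$,
\begin{equation}\label{near}
\|Q_{<L}U_N\|_{L^\infty L^2}\lesssim N^{1+}\big((L/N^\al)^{1/2}+N^{1/4}\big).
\end{equation}
Here modulations $\lesssim1$ are controlled by $\|U_N\|_{L^2L^2}$. We take $L=N^{\al+1/2}$, for which the right-hand side is $N^{5/4+}$, and we estimate
$$
Q_{\ge L}U_N=\cL^{-1}Q_{\ge L}(\pa_xP_NF+\Delta_N)
$$
in $L^\infty L^2$. The term $\Delta_N$ contributes $O(1)$. By \eqref{bern}, the triples with $\NM\sim N$ contribute $O(L^{-1}N^{3/2+2\si})=O(N^{2\si+1-\al})$.

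For a triple with $M=\NM\gg N$, we write $U_{N_i}=U_i^\flat+U_i^\sharp$, where $U_i^\flat=Q_{<c\Omega}U_{N_i}$ and $\Omega=NM^\al$. Let $\kappa=N^{1/2}+M^{1/4}$, so that $\kappa^2\lesssim(NM)^{1/2}$. By \eqref{near}, \eqref{m1} and Proposition \ref{smooth},
$$
\|U_i^\flat\|_{L^\infty L^2}\lesssim M^{1+}\kappa,\quad
\|U_i^\sharp\|_{L^1L^2}\lesssim M^{1-\al}N^{-1}\kappa,\quad
\|U_i^\sharp\|_{L^2L^2}\lesssim N^{-1/4}\nu_{N_i}.
$$
By Lemma \ref{res}, $P_N\cN(U_1^\flat,U_2^\flat)$ has modulation $\gtrsim\Omega$. Its contribution is therefore
$$
\lesssim N^{3/2}\Omega^{-1}M^{2+}\kappa^2\lesssim NM^{\frac52-\al+}.
$$
The contribution of each other product is at most $N^{3/2}$ times its $L^1L^1$-norm. This gives $NM^{5/2-\al+}$ for the mixed products and $N\nu_{N_1}\nu_{N_2}$ for the last one. The sum over all these triples is $O(N)$.

We have shown that $\|U_N\|_{L^\infty L^2}\lesssim N^{5/4+}+N^{2\si+1-\al}$. Since $2\si+1-\al\le\si-(\al-\frac52)$, finitely many iterations conclude the proof.
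\end{proof}

The next proposition is the basic trilinear estimate. The treatment of the sharp time cutoff is taken from \cite{MV15}.

\begin{prop}\label{tri}
Assume $(A_\si)$ with $\si<\al-\frac54$. Let $K\lesssim M\sim M'$, let $\Lambda$ be a trilinear form of size $K$ on the block $(K,M,M')$, and let $f,g,h$ be components of $U$. For any interval $J\subset I$, the quantity $\Theta=\big|\int_J\Lambda(f_K,g_M,h_{M'})dt\big|$ satisfies
\begin{equation}\label{t1}
\Theta\lesssim K^{1+\si}M^{1-\al+\si}+K^2M^{2\si-\al}.
\end{equation}
If $\al\le2$, then also
\begin{equation}\label{t2}
\Theta\lesssim K^\si M^{\frac54-\al+\si}.
\end{equation}
\end{prop}
\begin{proof}
We may assume that $M$ is large. Let $L=cKM^\al$ and write $1_J=1^\lo+1^\hi$, where $1^\lo$ is the convolution of $1_J$ with $L\check\eta(L\,\cdot)$. Then $1^\lo$ is bounded and $\|1^\hi\|_{L^1}\lesssim L^{-1}$. By \eqref{bern}, the contribution of $1^\hi$ is $O(K^{1/2+\si}M^{2\si-\al})$. This is acceptable in \eqref{t1} since $\si\le\frac32$, and in \eqref{t2} since then $\si<\frac34$. To the contribution of $1^\lo$ we apply \eqref{nonres}.

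To prove \eqref{t1}, we place the factor with high modulation in $L^1L^2$ and the other two in $L^\infty L^2$. If the high modulation falls on $g$ or $h$, \eqref{m2} gives $K^{3/2}\cdot M^{1-\al}K^{-1/2}\cdot(KM)^\si$. If it falls on $f$, \eqref{crude} gives $K^{3/2}\cdot K^{3/2}L^{-1}\cdot M^{2\si}$. These are the two terms in \eqref{t1}.

To prove \eqref{t2}, we write the factor with high modulation as $X+Y$ by Lemma \ref{XY}. With $X$ we place the other two factors in $L^4L^4$, and with $Y$ we place them in $L^\infty L^2$. If the high modulation falls on $g$ or $h$, we obtain
$$
M^{1-\al}(KM)^{\si+\frac18}+K^{\frac12+\si}M^{2-2\al+2\si+}.
$$
If it falls on $f$, we obtain
$$
KM^{\frac14-\al+2\si}+K^{\frac12}M^{2\si-\al}+K^{\frac32}M^{1-2\al+3\si+}.
$$
In each term we keep a factor $K^\si$ and bound the remaining power of $K$ by the same power of $M$. With $\gamma=\frac54-\al+\si<0$, each term is then $\lesssim K^\si M^\gamma$ or $\lesssim K^\si M^{2\gamma+}$.
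\end{proof}

\begin{prop}\label{reg}
Under the assumptions of Theorem \ref{th2}, $u$ is continuous with values in $L^2(\T)$ and $\|u(t)\|_{L^2}$ is constant.
\end{prop}
\begin{proof}
On any compact subinterval of the interval of existence, the maximal function of $\|u(t)\|_{L^2}$ is finite almost everywhere. It therefore suffices to argue on an interval $I=[t_0,t_1]$, of length at most $1$, at whose endpoints it is finite. We take $U=u$.

If $\al\le\frac52$, then $(A_\si)$ holds with $\si=\max(-s,0)$. If $\al>\frac52$, Duhamel's formula gives $(A_{3/2})$, and we apply Lemma \ref{reduce}. In both cases $(A_\si)$ holds for some $\si<\min(\al-\frac54,\frac\al2)$.

Let $\psi\in C_c^\infty(\R)$ be real and even, with $|\psi^{(j)}(\xi)|\lesssim_j|\xi|^{-j}$, and let $m(\xi)=\xi\psi(\xi)$. After symmetrization,
$$
\frac d{dt}\langle\psi(D)u,u\rangle=\Lambda(u,u,u),
$$
where $\Lambda$ has the symbol $-\frac{2i}3(m(\xi_1)+m(\xi_2)+m(\xi_3))$. Since $m$ is odd,
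$$
m(\xi_2)+m(\xi_3)=-\xi_1\int_0^1m'(\xi_2+t\xi_1)dt .
$$
Hence $\Lambda$ has size $K$ on every block $(K,M,M')$ with $K\lesssim M\sim M'$.

Take first $\psi=\varphi_N^2$. Only blocks with $K\sim N$ or $M\sim N$ contribute. We sum \eqref{t2} if $\al\le2$ and \eqref{t1} if $\al>2$. The sums over $M$ converge by our choice of $\si$, and we obtain
\begin{equation}\label{gain}
\sup_{t\in I}\|u_N(t)\|^2_{L^2}\le\|u_N(t_0)\|^2_{L^2}+CN^{2\si-\ep},
\end{equation}
with $\ep>0$ depending only on $\al$. Since $u(t_0)\in L^2$, this allows us to replace $\si$ by $\max(\si-\frac\ep2,0)$. After finitely many steps $\si=0$. Then \eqref{gain} gives $\sum_N\|u_N\|^2_{L^\infty L^2}<\infty$, and so $u\in C(I;L^2)$.

Finally take $\psi(\xi)=\eta(\xi/n)$. The symbol of $\Lambda$ now vanishes unless $M\gtrsim n$. By Proposition \ref{tri} with $\si=0$, the oscillation of $\langle\psi(D)u,u\rangle$ on $I$ is $O(n^{-\ep})$. Letting $n\to\infty$ gives the conservation law.
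\end{proof}

\section{Estimates on the difference of two solutions}\label{S5}

\begin{prop}\label{diff}
For every $R>0$ there is $T=T(R)>0$ with the following property. If $u,v\in C([t_0,t_1];L^2)$ are weak solutions with mean zero, bounded by $R$ in $L^2$, and $t_1-t_0\le T$, then
$$
\|u-v\|_{L^\infty([t_0,t_1];L^2)}\le2\|u(t_0)-v(t_0)\|_{L^2}.
$$
\end{prop}

Let $I=[t_0,t_1]$ with $|I|\le1$, and set $w=u-v$, $z=u+v$ and $\lambda=\|w\|_{L^\infty(I;L^2)}$. We may assume $\lambda>0$. Since $\cL w=\pa_x(zw)$, the vector
$$
U=(u,v,w/\lambda)
$$
solves a fixed quadratic system and satisfies $(A_0)$ with a constant depending only on $R$. All previous estimates thus apply with $\si=0$, and each occurrence of $w$ produces a factor $\lambda\le2R$.

For two functions of time, depending on $N$, we write $A\equiv B$ if $|\int_I(A-B)dt|\lesssim\lambda^2N^{-\ep}$ for some $\ep=\ep(\al)>0$. We will prove that, for large $N$,
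\begin{equation}\label{goal}
\frac d{dt}\langle P_Nw,w\rangle\equiv0 .
\end{equation}
This implies the proposition. Indeed, we always have $\frac d{dt}\langle P_Nw,w\rangle=-2\int zw\,\pa_xP_Nw=O(N^{3/2}\lambda^2)$. Using this for $N\le N_*$ and \eqref{goal} for $N>N_*$, we get
$$
\|w(t_1)\|_{L^2}^2\le\|w(t_0)\|_{L^2}^2+C\big(N_*^{3/2}|I|+N_*^{-\ep}\big)\lambda^2 .
$$
We choose $N_*$ and then $T$ so that the coefficient of $\lambda^2$ is at most $\frac12$, and apply the inequality on every $[t_0,t]\subset I$.

For $\al>2$, \eqref{goal} follows directly from \eqref{t1}, because the form $\int zw\,\pa_xP_Nw$ has size $N$. A block with $M\sim N$ contributes $O(\lambda^2N^{2-\al})$, and a block with $K\sim N\ll M$ contributes $O(\lambda^2NM^{1-\al})$. In the rest of this section we assume $\frac54<\al\le2$, so that $\rho=\frac1{16}$.

\subsection{Acceptable terms}
Consider a form of order $n+2$, with $1\le n\le6$, whose factors are taken among $u,v,z,w$, at least two of them being $w$. Restrict it to a block with two frequencies $\xi_1,\xi_2$ of order $M\gtrsim N$, and $n$ further frequencies of orders $K_n\le\dots\le K_1\lesssim N$. We call this term \emph{acceptable} if it has size
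\begin{equation}\label{size}
N^{(n-1)(1-\al)}\frac{K_1^2}{K_1K_2\cdots K_n},
\end{equation}
and if either $M\sim N$, or $K_1\sim|\xi_1+\xi_2|\sim N$ on its support.

\begin{lemm}\label{acc}
The integral over $I$ of an acceptable term is $O(\lambda^2M^{5/4-\al})$. Consequently, a form that is acceptable on each of its blocks is $\equiv0$.
\end{lemm}
\begin{proof}
The second statement follows from the first, because there are $O(\log^6N)$ blocks for each $M$. We omit the factor $\lambda^2$. For $n=1$ the bound is \eqref{t2}. For $n\ge2$ the size is at most $A=N^{1-\al}K_1/(K_2\cdots K_n)$.

If $M\sim N$ and $K_2\sim K_1$, we place the factors with frequencies $M,M,K_1,K_2$ in $L^4L^4$ and the others in $L^\infty L^\infty$. This gives $AN^{1/4}\prod_{j\ge3}K_j^{1/2}\lesssim N^{5/4-\al}$.

In all other cases $|\xi_1+\xi_2|\sim K_1$. The resonance function of the term differs from $p(\xi_1)+p(\xi_2)-p(\xi_1+\xi_2)$ by $O(K_2K_1^\al)$, and $K_2K_1^\al\ll K_1M^\al$. By Lemma \ref{res} we may apply \eqref{nonres} with $L=cK_1M^\al$.

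Suppose that the high modulation falls on one of the three factors with frequencies $M,M,K_1$. By Lemma \ref{XY} that factor equals $X+Y$, with
$$
\|X\|_{L^2L^2}\lesssim K_1^{-1}M^{\frac98-\al},\qquad\|Y\|_{L^1L^2}\lesssim K_1^{-1}M^{2-2\al+}.
$$
We place the other two of these factors in $L^4L^4$ (with $X$) or in $L^\infty L^2$ (with $Y$), and the remaining factors in $L^\infty L^\infty$. We get
$$
AK_1^{-1}\big(M^{\frac98-\al}M^{\frac18}+M^{2-2\al+}K_1^{\frac12}\big)\prod_{j\ge2}K_j^{1/2}\lesssim M^{\frac54-\al}.
$$
If the high modulation falls on the factor with frequency $K_i$, $i\ge2$, then \eqref{crude} gives
$$
A\,\frac{K_i^{3/2}}{K_1M^\al}\prod_{j\ge1}K_j^{1/2}\lesssim N^{1-\al}M^{-\al}K_iK_1^{1/2}\lesssim M^{\frac52-2\al}.\qedhere
$$
\end{proof}

\subsection{The correction terms}
Set $f_\lo=\sum_{K\le2^{-10}N}f_K$, and $f_\hi=f-f_\lo$ for $f$ with mean zero. Define
$$
\phi=\pa_x^{-1}w_\lo,\qquad c_k(\xi)=\varphi_N(\xi)\Big(\frac{i\xi}{p'(\xi)}\Big)^k .
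$$
The operator $c_k(D)$ is real and has size $N^{k(1-\al)}$. Moreover $\|\phi_K\|_{L^\infty}\lesssim\lambda K^{-1/2}$ and $\cL\phi=(zw)_\lo$. For $0\le k\le5$ we set
$$
H_k(f,g)=\int_\T\phi^k\,(c_k(D)f)\,g\,dx,\qquad
D_k^h(f,g)=\int_\T\phi^kh_\lo\,(\pa_xc_k(D)f)\,g\,dx,
$$
and $D_k=D_k^w$. Only frequencies in $[N/4,4N]$ of $f$ and $g$ enter these expressions. In the next lemma $f,g,h,f'$ are taken among $u,v,z,w$. We assume that each expression contains at least two factors $w$, where $\phi$ and $\cL\phi$ each count as one.

\begin{lemm}\label{rules}
The following relations hold:
\begin{gather}
H_k(\pa_x(h_\lo f),g)\equiv D_k^h(f,g)\equiv-H_k(f,\pa_x(h_\lo g)),\label{r1}\\
D_1(f,g)\equiv D_1(g,f),\label{r2}\\
H_k(\pa_x(h_\hi f'_\hi),g)\equiv0,\qquad H_k(f,\pa_x(h_\hi f'_\hi))\equiv0,\label{r3}\\
\frac d{dt}H_k(f,g)\equiv-kD_{k-1}(f,g)+H_k(\cL f,g)+H_k(f,\cL g).\label{r4}
\end{gather}
\end{lemm}
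\begin{proof}
The differences in \eqref{r1} and \eqref{r2} come from commuting $\pa_xc_k(D)$ with a product of low frequency factors, or from letting $\pa_x$ fall on $\phi^k$. Let $K_1$ be the largest of the $n=k+1$ low frequencies. Each difference has size $N^{k(1-\al)}K_1$ divided by the product of the $k$ frequencies of $\phi$. This is at most \eqref{size}, so Lemma \ref{acc} applies.

In \eqref{r3}, the frequencies $\xi_1,\xi_2$ of $h_\hi,f'_\hi$ are both of order $M\gtrsim N$, and $|\xi_1+\xi_2|\sim N$. The remaining factor $g$ or $f$ has frequency $K_1\sim N$. The size is $N^{1+k(1-\al)}$ divided by the product of the frequencies of $\phi$. This is \eqref{size} with $n=k+1$.

To prove \eqref{r4}, let $\xi$ be the frequency of $f$, let $\zeta_1,\dots,\zeta_k$ be those of the factors $\phi$, and let $\zeta=\sum\zeta_j$. Then
$$
\frac d{dt}H_k(f,g)=\widetilde H+H_k(\cL f,g)+H_k(f,\cL g)+kW,
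$$
where
$$
W=\int_\T\phi^{k-1}(zw)_\lo\,(c_k(D)f)\,g\,dx,
$$
and $\widetilde H$ is obtained from $H_k(f,g)$ by multiplying its symbol by
$$
i\Big(p(\xi)-p(\xi+\zeta)+\sum_jp(\zeta_j)\Big)
=-i\zeta p'(\xi)-i\zeta^2\int_0^1(1-t)p''(\xi+t\zeta)dt+i\sum_jp(\zeta_j).
$$
For $k=0$ there is nothing more to prove. Let $k\ge1$. Since $p'c_k=i\xi c_{k-1}$ and $\pa_x\phi^k=k\phi^{k-1}w_\lo$, the first term on the right gives exactly $-kD_{k-1}(f,g)$. The other two have size $N^{\al-1}K_1^2$, where $K_1\sim\max|\zeta_j|$. They give acceptable terms with $n=k$.

It remains to show that $W\equiv0$. We decompose $(zw)_\lo$ into the pieces $P_K(z_{N_1}w_{N_2})$ and set $M=\max(N_1,N_2)$. We also decompose the factors $\phi$, and denote their largest frequency by $K_*$, with $K_*=1$ if $k=1$.

If $M\lesssim NK_*$, we place $z,w,f,g$ in $L^4L^4$ and the factors $\phi$ in $L^\infty L^\infty$. This gives
$$
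\lambda^2N^{1-\al}(MN)^{1/8}K_*^{-1/2}\lesssim\lambda^2N^{\frac54-\al},
$$
and the number of such blocks is at most a power of $\log N$.

If $M\gg NK_*$, the frequencies of $z$ and $w$ contribute $\sim KM^\al$ to the resonance function, and all the others together contribute $O(\max(K,K_*)N^\al)$. So \eqref{nonres} applies with $L=cKM^\al$. We use that $P_K$ maps $L^1$ to $L^\infty$ with norm $O(K)$. If the high modulation falls on $z_{N_1}$ or $w_{N_2}$, then \eqref{m2} gives $\lambda^2N^{1-\al}K^{1/2}M^{1-\al}$. If it falls on another factor, \eqref{crude} gives $\lambda^2N^{1-\al}KN^{3/2}L^{-1}$. Both bounds are $O(\lambda^2N^{3/2-\al}M^{1-\al})$, and their sum over all blocks is $O(\lambda^2N^{5/2-2\al+})$.
\end{proof}

\subsection{The modified energy}
We now prove \eqref{goal}. At frequencies in $[N/4,4N]$ the equations read
\begin{align*}
\cL u&=\pa_x(2u_\lo u+u_\hi^2), & \cL w&=\pa_x(z_\lo w+w_\lo z+z_\hi w_\hi),\\
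\cL v&=\pa_x(2v_\lo v+v_\hi^2), & \cL z&=\pa_x(z_\lo z+w_\lo w+u_\hi^2+v_\hi^2).
\end{align*}
We insert them in \eqref{r4} and use \eqref{r1}--\eqref{r3}. The terms with $z_\lo$ cancel in pairs. Since $H_0$ is symmetric, we obtain
\begin{align*}
\frac d{dt}H_0(w,w)&\equiv2D_0(z,w),\\
\frac d{dt}H_1(z,w)&\equiv-D_0(z,w)+D_1(w,w)-D_1(z,z)\equiv-D_0(z,w)-4D_1(u,v),\\
\frac d{dt}H_k(u,v)&\equiv-kD_{k-1}(u,v)+2D_k(u,v),\qquad2\le k\le5 .
\end{align*}
Every term met in this computation contains at least two factors $w$, as Lemma \ref{rules} requires. We define
$$
E_N=H_0(w,w)+2H_1(z,w)-2\sum_{k=2}^5\frac{2^k}{k!}H_k(u,v).
$$
The derivatives telescope, and $\frac d{dt}E_N\equiv-\frac{2^7}{5!}D_5(u,v)$. We place $u,v$ in $L^4L^4$ and $w_\lo$ in $L^2L^2$ to get
$$
\int_I|D_5(u,v)|\,dt\lesssim\lambda^2N^{1+5(1-\al)+\frac18}\le\lambda^2N^{-1/8}.
$$
Thus $\frac d{dt}E_N\equiv0$. Finally, $|E_N-\langle P_Nw,w\rangle|\lesssim\lambda^2N^{1-\al}$ at every time. This proves \eqref{goal}, and with it Proposition \ref{diff}.\qed

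\section{Unconditional global well-posedness}\label{S6}

\subsection{Uniqueness and Lipschitz dependence}
By Proposition \ref{reg}, a weak solution in $L^\infty_{loc}L^2$ is continuous in $L^2$ and has constant norm. Given two such solutions with the same mean value, we apply the same Galilean transformation to both and iterate Proposition \ref{diff}. Negative times are handled by the symmetry $(t,x)\mapsto(-t,-x)$. This gives the Lipschitz estimate of Theorem \ref{th1} on any common interval of existence, and in particular uniqueness.

\subsection{Global existence}
Let first $u_0$ be smooth, and let $\Pi_n$ be the orthogonal projection on the frequencies $|\xi|\le n$. The Galerkin system $\cL u=\Pi_n\pa_x(u^2)$, $u(0)=\Pi_nu_0$, conserves $\|u\|_{L^2}$ and
$$
\frac12\Big\langle\frac{p(D)}Du,u\Big\rangle+\frac13\int_\T u^3dx .
$$
We have $p(\xi)/\xi\ge c|\xi|^\al-C$ and, since $\al>1$, $|\int u^3|\lesssim\|u\|_{H^{\al/2}}\|u\|_{L^2}^2$. So the approximations are global and bounded in $L^\infty(\R;H^{\al/2})$. By the equation and the Arzel\`a-Ascoli theorem, a subsequence converges in $L^2$, locally uniformly in time, to a weak solution.

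For $u_0\in L^2$ we take smooth data with the same mean value that converge to $u_0$. By the Lipschitz estimate, the corresponding solutions converge in $L^2$, locally uniformly in time. The limit is the required solution, and Theorem \ref{th1} is proved.

\subsection{Proof of Theorem \ref{th2}}
By Proposition \ref{reg}, $u\in C(I;L^2)$. Fix $t_*\in I$ and let $\tilde u$ be the global solution with $\tilde u(t_*)=u(t_*)$. By uniqueness, $u=\tilde u$ on $I$.\qed

\section{Non-uniqueness below the thresholds}\label{S7}

Let $1\le\al<\frac52$. In case (a) of Theorem \ref{th3} we set $q=\infty$ and $s=-1$. In case (b) we set $q=1$ and fix $s\in(-2,\frac54-\al)$. A \emph{subsolution} is a pair of smooth functions $(v,R)$ on $[0,T]\times\T$ such that $R$ vanishes for $t$ near $0$ and $T$, and
$$
\cL v=\pa_x(v^2+R),\qquad R\ge0 .
$$
Adding a function of $t$ to $R$ does not affect the equation.

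\begin{prop}\label{step}
Let $(v,R)$ be a subsolution and let $\ep>0$. There is a subsolution $(v+w_x,\tilde R)$, with $w\in C_c^\infty((0,T)\times\T)$, such that
$$
\|\tilde R\|_{L^qL^1}+\|w_x\|_{L^\infty H^s}\le\ep,\qquad\|w_x\|^2_{L^{2q}L^2}\le2\|R\|_{L^qL^1}+\ep .
$$
\end{prop}

For any $w$, the function $\tilde v=v+w_x$ satisfies $\cL\tilde v=\pa_x(\tilde v^2+R')$ with
$$
R'=R+\cL w-2vw_x-w_x^2 .
$$
We will choose $w$ so that $R'$ is small in $L^qL^1$ and its negative part is small in $L^qL^\infty$. The negative part can then be removed by adding a function of $t$.

\subsection{The perturbation}
Choose $a\in C_c^\infty((0,T)\times(0,2\pi))$ with $a^2\le R$ and $\|R-a^2\|_{L^qL^1}\le\ep/2$. One may take $a=\chi(x)g(R)$, where $\chi$ is a cutoff and $g$ is a smooth approximation of the square root from below that vanishes near $0$. Let $b\in C_c^\infty((0,T)\times(0,2\pi))$ be nonnegative and equal to $1$ on the support of $a$.

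Fix $0<\delta<\frac1{24}$ such that $3\delta<\frac52-\al$. In case (a) we also require $3\delta<\frac52-2\al$, and in case (b) we require $\frac32\delta<\frac54-\al-s$. For a large integer $N$ we define a width, a height, a period and a speed by
$$
\ell=N^{-\frac12+\delta},\qquad h=N^{2\al-2+2\delta},\qquad d=h\ell=N^{2\al-\frac52+3\delta},\qquad V=p'(N)\sim N^\al .
$$
As $N\to\infty$ we have $h\to\infty$ and $d/V\to0$. Moreover $d\to0$ in case (a) and $d\to\infty$ in case (b).

Let $\gamma\in C_c^\infty(-1,1)$ and $\tilde\gamma\in C_c^\infty(-2,2)$ be real with $L^2$-norm $1$, and let $\tilde\gamma$ be positive on $[-1,1]$. Set
$$
G(y)=h^{1/2}\sum_{k\in\Z}\gamma\Big(\frac{y-kd}\ell\Big),\qquad\Gamma(y)=\int_0^y(G^2-1),
$$
and define $\tilde G$ and $\tilde\Gamma$ in the same way from $\tilde\gamma$. The function $G^2$ has period $d$ and mean value $1$. Hence $|\Gamma^{(j)}|\lesssim d\ell^{-j}$ for $j\ge0$, and the same holds for $\tilde\Gamma$.

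For $0<x<2\pi$ we evaluate these profiles at $y=x+Vt$. We put $\theta=Nx+p(N)t$ and $w=w_1+w_2+w_3+w_4$, where
$$
w_1=\frac{\sqrt2}N\,aG\sin\theta,\quad
w_2=\frac{a^2G^2\sin2\theta}{2p(N)-p(2N)},\quad
w_3=\frac{a^2\Gamma}V,\quad
w_4=N^{-\delta/2}\,\frac{b\,\tilde\Gamma}V .
$$
Because of the cutoffs $a$ and $b$, these are smooth functions on $[0,T]\times\T$. The term $w_1$ is the train of packets, and $w_2,w_3$ remove the oscillations of $(\pa_xw_1)^2$. The term $w_4$ restores the sign of the stress. By Lemma \ref{res}, $|2p(N)-p(2N)|\sim N^{\al+1}$.

\subsection{The new stress}
Let $Z$ be the set of points of $\operatorname{supp}a$ at which $\operatorname{dist}(y,d\Z)\le\ell$. Call a time \emph{active} if $\operatorname{dist}(y,d\Z)\le2\ell$ for some $x\in[0,2\pi]$, and let $\iota(t)$ be the indicator function of the active times. In case (b) they have measure $O(1/d)$, because $V\gg d\gg1$. Thus $\|d\,\iota\|_{L^q}\lesssim1$ in both cases.

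We write $f\approx g$ if $\|f-g\|_{L^qL^\infty}\to0$ as $N\to\infty$. Any function bounded by $o(1)+o(d)\iota$ is $\approx0$. In particular,
\begin{equation}\label{negl}
(N\ell)^{-1}h\,\iota=N^{-2\delta}d\,\iota\approx0 .
\end{equation}

We need two facts about $p(D)$. First, if $|\pa_x^jf|\lesssim_jN^C\ell^{-j}$ for all $j$, then for $n\in\{N,2N\}$ and $k$ large enough,
\begin{equation}\label{taylor}
e^{-inx}p(D)(e^{inx}f)=\sum_{j<k}\frac{p^{(j)}(n)}{j!}D^jf+O(N^{-1})
\end{equation}
uniformly on $\T$. Indeed, for $k\ge\al+1$ the Taylor remainder of $p(n+\xi)$ is $O(N^{\al+1-k}|\xi|^k)$ for all $\xi$, while $\sum|\xi|^k|\hat f(\xi)|\lesssim N^C\ell^{-k-2}$ and $N\ell\ge N^{1/2}$. Second, a dyadic decomposition and the inequality $\al+1<4$ give, for $0<\mu\le1$,
\begin{equation}\label{GN}
\|p(D)f\|_{L^\infty}\lesssim\mu^{-\al-1}\big(\|f\|_{L^\infty}+\mu^4\|\pa_x^4f\|_{L^\infty}\big).
\end{equation}

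\emph{The linear terms.} We have $(\pa_t-V\pa_x)G=0$ and $N^{\al+1-j}\ell^{-j}\le N^\al$ for $j\ge2$. So \eqref{taylor} gives
$$
\cL w_1\approx O(N^{\al-1}h^{1/2})1_Z=O(N^{-\delta}h)1_Z .
$$
For $w_2$, the terms in which a derivative falls on $a^2G^2$ are $O((N\ell)^{-1}h)1_Z$. By \eqref{taylor} and \eqref{negl},
$$
\cL w_2\approx a^2G^2\cos2\theta .
$$
At active times, \eqref{GN} with $\mu=\ell$ bounds $p(D)w_3$ and $p(D)w_4$ by $dV^{-1}\ell^{-\al-1}$. This is $o(d)$ because $\al\ge1$. At the other times $\Gamma$ and $\tilde\Gamma$ are affine in $x$, and \eqref{GN} with $\mu=1$ gives the bound $(1+d)/V=o(1)$. Therefore
$$
\cL w_3\approx a^2(G^2-1),\qquad\cL w_4\approx B:=N^{-\delta/2}\,b\,\tilde G^2 .
$$

\emph{The quadratic terms.} We have $\pa_xw_1=\sqrt2\,aG\cos\theta+O((N\ell)^{-1}h^{1/2})1_Z$. The function $r=\pa_x(w_2+w_3+w_4)$ satisfies $|r|\lesssim d/V+N^{-\al}h\,\iota$. Since $N^{-\al}h^{1/2}=N^{-1+\delta}\le(N\ell)^{-1}$ and $d\le h$, \eqref{negl} shows that $vr$, $r^2$ and $r\,\pa_xw_1$ are all $\approx0$. Also $|v\,\pa_xw_1|\lesssim h^{1/2}1_Z\le N^{-\delta}h1_Z$. Hence
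\begin{equation}\label{square}
w_x^2\approx a^2G^2(1+\cos2\theta),\qquad2vw_x\approx O(N^{-\delta}h)1_Z .
\end{equation}

Adding up all the terms, we obtain
$$
R'\approx(R-a^2)+\big(B+O(N^{-\delta}h)1_Z\big).
$$
On $Z$ we have $B\gtrsim N^{-\delta/2}h$. For large $N$ the last bracket therefore lies between $0$ and $2B$. Moreover $\|B\|_{L^qL^1}\lesssim N^{-\delta/2}$, because $\int_0^{2\pi}\tilde G^2dx$ is $O(1)$ in case (a) and $O(d\,\iota)$ in case (b). It follows that
$$
\|R'\|_{L^qL^1}\le\ep/2+o(1),\qquad\|\min(R',0)\|_{L^qL^\infty}=o(1).
$$
The function $t\mapsto\|\min(R'(t),0)\|_{L^\infty}$ is continuous and compactly supported in $(0,T)$. We majorize it by some $c\in C_c^\infty(0,T)$ with $\|c\|_{L^q}=o(1)$, and set $\tilde R=R'+c(t)$. Then $(v+w_x,\tilde R)$ is a subsolution.

\subsection{Size of the perturbation}
We have $\|a^2G^2\|_{L^qL^1}\to\|a^2\|_{L^qL^1}$. In case (a) this follows by averaging in $x$, since $d\to0$. In case (b) it follows by averaging in $t$, since $d/V\to0$. By \eqref{square},
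$$
\|w_x\|_{L^{2q}L^2}^2\le2\|R\|_{L^qL^1}+o(1).
$$
It remains to prove that $\|w_x\|_{L^\infty H^s}\to0$. The function $W=w_2+w_3+w_4$ satisfies $|W|+\ell|W_x|\lesssim d/V$. In case (a) we thus have $|w|\lesssim N^{\al-2+\delta}+d/V\to0$, which suffices.

In case (b), $\pa_xw_1=\operatorname{Im}(e^{i\theta}f)$ with $\|\pa_x^jf\|_{L^2}\lesssim d^{1/2}\ell^{-j}$ for all $j$. The part of $f$ with frequencies larger than $N/2$ is $O(N^{-1})$ in $L^2$, so
$$
\|\pa_xw_1\|_{H^s}\lesssim N^sd^{1/2}+N^{-1}=N^{s+\al-\frac54+\frac32\delta}+N^{-1}\to0 .
$$
If $s\le-1$, then $\|W_x\|_{H^s}\lesssim d/V\to0$. If $s>-1$, interpolation and the inequality $s<\frac54-\al$ give
$$
\|W_x\|_{H^s}\lesssim dV^{-1}\ell^{-1-s}\lesssim N^{\frac\al2-\frac{11}8+3\delta}\to0 .
$$
Taking $N$ large completes the proof of Proposition \ref{step}.\qed

\subsection{Proof of Theorem \ref{th3}}
The function $\cL v-\pa_x(v^2)$ has mean zero and vanishes for $t$ near $0$ and $T$. We add to its primitive with mean zero a sufficiently large function in $C_c^\infty(0,T)$, and obtain a subsolution $(v_0,R_0)$ with $v_0=v$.

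We apply Proposition \ref{step} repeatedly, with tolerance $4^{-k}\ep$ at step $k\ge1$. In case (b) we use exponents $s_k$ that increase to $\frac54-\al$. This produces subsolutions $(v_k,R_k)$ with $R_k\to0$ in $L^1L^1$. The increments $v_k-v_{k-1}$ vanish at $t=0$ and $t=T$, and their norms in $L^\infty H^{-2}$ add up to at most $\ep$. They are summable in $C([0,T];L^2)$ in case (a). In case (b) they are summable in $L^2L^2$ and in $C([0,T];H^s)$ for every $s<\frac54-\al$.

In both cases $v_k$ converges in $L^2((0,T)\times\T)$, so we can pass to the limit in $\cL v_k=\pa_x(v_k^2+R_k)$. The limit $u$ is a weak solution with the stated properties. For the last assertion, take $v\neq0$ with mean zero and compact support in time, and take $\ep$ small.\qed

\end{document}
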